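\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bx}{{\bf x}}
\newcommand{\pol}{\mathrm{pol}}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
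\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\hull}{hull}

\begin{document}

\begin{frontmatter}

\title{Cellular resolutions and the arithmetical rank of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We turn cellular resolutions that come from convex polyhedra into defining equations. We prove that a homogeneous ideal of a polynomial ring is generated up to radical by as many polynomials as its analytic spread, and we use convex functions to lower the analytic spread of a monomial ideal without changing its radical. It follows that the length of the hull resolution of a monomial ideal bounds the arithmetical rank of its polarization, with equality for generic ideals. It also follows that, over any field, the Stanley--Reisner ideal of every simplicial polytope and every initial monomial ideal of a toric ideal are set-theoretic complete intersections. For an arbitrary squarefree monomial ideal, we show that the arithmetical rank and the length of a suitable pruning of the Taylor resolution exceed the projective dimension by at most logarithmic factors.
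\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\kk$ be a field and let $I$ be an ideal of $R=\kk[x_1,\dots,x_n]$. The {\it arithmetical rank} $\ara I$ is the least number of polynomials that generate an ideal with the same radical as $I$. When it equals the height, $I$ is a {\it set-theoretic complete intersection}. For a squarefree monomial ideal, Lyubeznik \cite{Lyu84} related this number to the minimal free resolution:
\begin{equation}\label{lower}
\hgt I\ \leq\ \pd R/I\ \leq\ \ara I .
\end{equation}
The second inequality can be strict \cite{Yan}, and deciding when it is an equality is a basic problem of the subject; see \cite{SV}, \cite{KTY}. Equality is known for Cohen--Macaulay ideals of height two \cite{Kim11}, for Gorenstein ideals of height three \cite{KT}, and for several other families. The Stanley--Reisner ideal of an $n$-gon already shows the difficulty. Barile \cite{Bar} left the case $n\geq 7$ open, Barile and Terai \cite{BT11} settled it in positive characteristic, and we know of no published solution in characteristic zero.

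\vskip 2mm

Non-minimal resolutions can give upper bounds. The length of the Taylor resolution is the number of generators, so it bounds $\ara I$. Kimura \cite{Kim09} proved that the length of the Lyubeznik resolution \cite{Lyu88} does too, and Kummini and Walther \cite{KW} extended this to rooted complexes. Much shorter cellular resolutions are available. Among them are the Scarf resolution of a generic deformation \cite{BPS}, the hull resolution \cite{BS}, and the pruned resolution of \`Alvarez Montaner, Fern\'andez-Ramos and Gimenez \cite{AFG}, whose examples show how far from minimal the Lyubeznik resolution can be. This raises two questions. Which of the shorter resolutions still produce equations? How close to the projective dimension can one get for an arbitrary ideal?

\vskip 2mm

Our answer to the first question is that convexity suffices. The bounded faces of the Newton polyhedron of any monomial ideal with radical $I$ support a free resolution of $R/I$, and we prove that its length bounds $\ara I$. The freedom to choose the exponents gives the following results over every field.
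\begin{itemize}
\item[$\cdot$] The Stanley--Reisner ideal of the boundary of any simplicial polytope, or of any regular triangulation, is a set-theoretic complete intersection (Theorem \ref{polytope}).
\item[$\cdot$] The arithmetical rank of the polarization of a monomial ideal is at most the length of its hull resolution (Theorem \ref{hull}). For generic ideals it equals the projective dimension. Kimura's bound is a consequence.
\item[$\cdot$] The monomial ideal that records the intersection pattern of a finite family of convex sets in $\bR^d$ has arithmetical rank at most $d+1$ (Theorem \ref{helly}).
\end{itemize}
For the second question, let $I$ be any squarefree monomial ideal with $r$ generators of degree at most $D$, and set $p=\pd R/I$. We prune its Taylor resolution to length at most $1+p\ln r$, and we prove that
$$\ara I\leq (1+\lceil\log_2 D\rceil)(1+p\ln r).$$

\vskip 2mm

Section \ref{cellular} describes the resolutions that we use and recalls an argument of Boraty\'nski \cite{Bor} that removes unwanted connected components from a zero set. Section \ref{equations} contains the main construction (Algorithm \ref{alg1} and Theorem \ref{main}) and its consequences for convex sets and hull resolutions. Section \ref{examples} treats polytopes and triangulations, and gives two examples that limit possible extensions. The bounds for arbitrary ideals are proved in Section \ref{split} by splitting along monomials.

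\section{Cellular resolutions using Newton polyhedra}\label{cellular}

We write $\fm=\langle x_1,\dots,x_n\rangle$. Ideals of $R$ are proper and nonzero unless we say otherwise. We order $\bR^n$ componentwise and, for $y\in\bR^n_{\geq0}$, we put $m(y)=\prod_{y_i>0}x_i$. The polarization $I^\pol$ of a monomial ideal is obtained by replacing each power $x_i^a$ in the minimal generators by $x_{i,1}\cdots x_{i,a}$. It has the same lcm-lattice and the same projective dimension as $I$.

\subsection{Cellular resolutions}

Let $X$ be a polyhedral complex whose vertices are labelled by monomials generating $I$, and label each face by the least common multiple of its vertices. By \cite[Proposition 1.2]{BS}, $X$ supports a free resolution of $R/I$ if and only if, for each monomial $u$, the faces whose labels divide $u$ form an empty or acyclic complex. The {\it length} of this resolution is $1+\dim X$. We need three instances. Let $m_j=\bx^{a_j}$, $1\leq j\leq r$, be the minimal generators of $I$, and let $m_\sigma={\rm lcm}(m_j \mid j\in\sigma)$.

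\vskip 2mm

$\bullet$ {\bf The Lyubeznik resolution} is supported on the sets $\{i_0<\dots<i_s\}$ such that $m_j\nmid m_{\{i_k,\dots,i_s\}}$ whenever $k<s$ and $j<i_k$.

\vskip 2mm

$\bullet$ {\bf The hull resolution} is supported on the complex $\hull(I)$ of bounded faces of
$$P_t=\conv(t^{a_1},\dots,t^{a_r})+\bR^n_{\geq0},$$
where $t>(n+1)!$ is an integer and $t^{a}$ is the vector obtained by raising $t$ to each coordinate of $a$. Its length is at most $n$ \cite{BS}.

\vskip 2mm

$\bullet$ {\bf The Scarf resolutions.} The Scarf complex is the simplicial complex of those $\sigma$ whose label $m_\sigma$ is shared by no other set. If $I$ is generic in the sense of \cite[Chapter 6]{MS}, for instance if no variable has the same positive exponent in two generators, then the Scarf complex equals $\hull(I)$ and supports the minimal resolution \cite[Theorem 6.13]{MS}. For arbitrary $I$, choose an integer $M$ and vectors $\epsilon_j\in\{0,\dots,M-1\}^n$ such that $I_\epsilon=\langle\bx^{Ma_j+\epsilon_j}\mid 1\leq j\leq r\rangle$ is generic. The Scarf complex of $I_\epsilon$ then supports a resolution of $R/I$ \cite{BPS}, of length $\pd R/I_\epsilon$.

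\subsection{Newton resolutions}

Let $P\subseteq\bR^n$ be a polyhedron with recession cone $\bR^n_{\geq0}$. We will use the following fact several times:
\begin{equation}\label{pareto}
\text{a point of $P$ lies on a bounded face if and only if it is minimal in $P$.}
\end{equation}
Indeed, a bounded face is the set of minimizers of a linear form with positive coefficients. Conversely, an unbounded face has a coordinate vector in its recession cone, so no point of its relative interior is minimal.

The {\it Newton polyhedron} of $J=\langle\bx^{a_1},\dots,\bx^{a_r}\rangle$ is $P_J=\conv(a_1,\dots,a_r)+\bR^n_{\geq0}$. Let $X_J$ be its complex of bounded faces, with each vertex $v$ labelled by $m(v)$. These labels generate $\sqrt J$. The faces whose labels divide $u$ are the bounded faces of the polyhedron $\{y\in P_J\mid y_i=0 \text{ if } x_i\nmid u\}$. As for the hull resolution, they form an empty or contractible complex \cite[Section 2]{BS}. Thus $X_J$ supports a free resolution of $R/\sqrt J$.

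\begin{definition}
Let $I$ be a squarefree monomial ideal. A {\it Newton resolution} of $R/I$ is a resolution supported on $X_J$, where $J$ is any monomial ideal with $\sqrt J=I$.
\end{definition}

For a homogeneous ideal $J$, let $\cR(J)=R[JT]$ be the Rees algebra and $F(J)=\cR(J)/\fm\cR(J)$ the fiber ring. The {\it analytic spread} is $\ell(J)=\dim F(J)$. For monomial ideals it equals $1+\dim X_J$, by a result of Bivi\`a-Ausina \cite{Biv}. We include a proof, valid over any field, of the inequality that we need.

\begin{lemma}\label{spread}
If $J$ is a monomial ideal, then $\ell(J)\leq1+\dim X_J$.
\end{lemma}

\begin{proof}
Let $u_j\in F(J)$ be the class of $\bx^{a_j}T$. Let $\fp$ be a minimal prime of $F(J)$, and set $E=\{j\mid u_j\notin\fp\}$. We may assume $E\neq\emptyset$, since otherwise $F(J)/\fp=\kk$. Let $b$ be the average of the $a_j$ with $j\in E$.

Suppose that $b$ is not minimal in $P_J$. Then some convex combination $b'$ of $a_1,\dots,a_r$ with rational coefficients satisfies $b'\leq b$ and $b'\neq b$. For a sufficiently divisible $M$, the monomial $\bx^{Mb'}$ lies in $J^M$ and properly divides $\bx^{Mb}$. Hence $(\prod_{j\in E}u_j)^{M/|E|}=0$, which contradicts the definition of $E$.

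By (\ref{pareto}), $b$ lies on a bounded face $G$, and $G$ then contains every $a_j$ with $j\in E$. The degree $k$ part of $F(J)/\fp$ is therefore spanned by monomials with exponents in $kG$. There are $O(k^{\dim G})$ of these, so $\dim F(J)/\fp\leq1+\dim G$.
\end{proof}

\subsection{Removing connected components}

We denote by $V(\fa)$ the set of primes containing an ideal $\fa$, and by $D(s)$ the set of primes not containing an element $s$. Note that the arithmetical rank does not increase when an ideal is extended along a ring homomorphism.

We use two theorems on projective modules, both of which can be found in \cite{Lam}. The Quillen--Suslin theorem states that finitely generated projective $R$-modules are free. Suslin's theorem \cite{Sus} states that if $h_1,\dots,h_p$ generate the unit ideal of a commutative ring, then $(h_1,\dots,h_{p-1},h_p^{(p-1)!})$ is the first row of an invertible matrix. The idea of combining them as follows is due to Boraty\'nski \cite{Bor}.

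\begin{lemma}\label{remove}
Let $J$ be an ideal of $R$ and let $h_1,\dots,h_p\in J$. Assume that each minimal prime $\fq$ of $\langle h_1,\dots,h_p\rangle$ either contains $J$ or satisfies $\fq+J=R$. Then $\ara J\leq p$.
\end{lemma}

\begin{proof}
We may assume that some minimal prime is of the second kind. The intersection of these primes is comaximal with $J$, so it contains an element $s$ with $1-s\in J$. Then
$$V(h_1,\dots,h_p)\cap D(s)=V(J)\qquad\text{and}\qquad V(J)\cap D(1-s)=\emptyset .$$
In particular, the $h_i$ generate the unit ideal of $R_{s(1-s)}$. By Suslin's theorem, some automorphism of $R_{s(1-s)}^p$ sends $e=(1,0,\dots,0)$ to $h'=(h_1,\dots,h_{p-1},h_p^{(p-1)!})$.

Use this automorphism to glue $R_{1-s}^p$ and $R_s^p$ into a projective $R$-module of rank $p$. The vectors $e$ and $h'$ glue to an element of this module whose zero locus is $V(J)$. The module is free, and the $p$ coordinates of this element in a basis generate $J$ up to radical.
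\end{proof}

\section{From resolutions to equations}\label{equations}

In the local ring $R_\fm$, the theory of reductions \cite{NR} bounds the arithmetical rank by the analytic spread. The same argument works in $R$ if the ideal is generated in one degree. Our ideals will have generators of very different degrees. In that case a local reduction may have further zeros away from the origin, and these may meet the variety. We avoid this by choosing a different grading on the Rees algebra.

\subsection{Equations from the fiber ring}

Let $J$ be generated by nonzero forms $f_1,\dots,f_r$ of degrees $d_1,\dots,d_r$, and let $d=\max_i d_i$. Give $R[T]$ the $\bZ$-grading in which
$$\text{each $x_i$ has weight $-1$}\qquad\text{and}\qquad\text{$T$ has weight $d+1$.}$$
Then $f_iT$ has weight $w_i=d+1-d_i>0$. So $\cR(J)$ is a graded subring, and $F(J)$ is a positively graded $\kk$-algebra. It has a homogeneous system of parameters, whatever the field \cite[Theorem 1.5.17]{BH}.

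\begin{algorithm}\label{alg1} (Equations from the fiber ring)

\vskip 2mm
{\rm \noindent {\sc Input:} Homogeneous generators of $J$. Set $\ell=\ell(J)$.
\begin{itemize}
\item[\textbf{(1)}] Choose a system of parameters of $F(J)$ that is homogeneous for the above weights.
\item[\textbf{(2)}] Lift it to homogeneous elements $\theta_1,\dots,\theta_\ell\in\cR(J)$ of the same positive weights.
\item[\textbf{(3)}] Let $h_j\in R$ be the result of setting $T=1$ in $\theta_j$.
\end{itemize}
\noindent {\sc Return:} The polynomials $h_1,\dots,h_\ell$.}
\end{algorithm}

\begin{example}
The ideal $I=\langle x_1x_2,x_2x_3,x_1x_3\rangle$ has height two, but $X_I$ is a triangle. The ideal
$$J=\langle x_1x_2x_3,\ x_1^2x_2^2,\ x_2^2x_3^2,\ x_1^2x_3^2\rangle$$
has the same radical, and $X_J$ consists of three edges meeting at $(1,1,1)$. Let $u_0,\dots,u_3\in F(J)$ be the classes of the generators. Their weights are $2,1,1,1$, and $u_iu_j=0$ for $1\leq i<j$. So $u_0,\ u_1+u_2+u_3$ is a system of parameters, and the algorithm returns $x_1x_2x_3$ and $x_1^2x_2^2+x_2^2x_3^2+x_1^2x_3^2$.
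\end{example}

In this example the output already defines $V(J)$. In general it may have other zeros, but these cannot meet $V(J)$.

\begin{proposition}\label{disjoint}
The polynomials returned by Algorithm \ref{alg1} belong to $J$. If a prime $\fq$ contains them and does not contain $J$, then $\fq+J=R$.
\end{proposition}

\begin{proof}
For $k>0$, let $Q_k\subseteq J$ be the ideal generated by the products $\prod_if_i^{b_i}$ with $\sum_ib_iw_i\geq k$. The weight $k$ part $\cR(J)_k$ is spanned by the elements $\bx^a\prod_i(f_iT)^{b_i}$ with $\sum_ib_iw_i=k+|a|$. Hence setting $T=1$ maps $\cR(J)_k$ into $Q_k$. In particular, $h_j\in J$.

The ring $F(J)/\langle\theta_1,\dots,\theta_\ell\rangle$ has finite length, so it vanishes in some positive weight $N$ divisible by all the $w_i$. Since the variables have weight $-1$, we get
$$(f_iT)^{N/w_i}\in\langle\theta_1,\dots,\theta_\ell\rangle+\sum_{j=1}^n x_j\,\cR(J)_{N+1}.$$
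Setting $T=1$ gives
\begin{equation}\label{gain}
f_i^{N/w_i}\in\langle h_1,\dots,h_\ell\rangle+Q_{N+1}\qquad(1\leq i\leq r).
\end{equation}

Suppose that $\fq+J$ lies in a maximal ideal $\mathfrak n$. Choose a valuation ring of the fraction field of $R/\fq$ that dominates $(R/\fq)_{\mathfrak n}$. Let $\nu$ be its valuation, viewed as a function on $R$ with value $\infty$ on $\fq$. Then $\nu\geq0$ on $R$, every $\nu(f_i)$ is positive, and some $\nu(f_i)$ is finite. So
$$c=\min_i\ \nu(f_i)/w_i$$
is a positive element of the divisible hull of the value group. We have $\nu\geq(N+1)c$ on $Q_{N+1}$, and $\nu(h_j)=\infty$ for all $j$. For an index $i$ attaining the minimum, (\ref{gain}) gives $Nc\geq(N+1)c$, which is impossible.
\end{proof}

We obtain the main result of this section.

\begin{theorem}\label{main}
Every homogeneous ideal $J\subseteq R$ satisfies $\ara J\leq\ell(J)$. In particular, the arithmetical rank of a squarefree monomial ideal $I$ is at most the length of any Newton resolution of $R/I$.
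\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{disjoint} and Lemma \ref{remove}. If $J$ is a monomial ideal with radical $I$, then $\ara I=\ara J\leq1+\dim X_J$ by Lemma \ref{spread}.
\end{proof}

\begin{remark}
The equations need not be homogeneous, as is also the case in \cite{BT10}. Our results concern the arithmetical rank in $R$, and we make no claim about homogeneous equations for the corresponding projective varieties.
\end{remark}

\subsection{Short Newton resolutions}

To apply Theorem \ref{main} we need Newton polyhedra whose bounded faces have small dimension. We build them by taking the exponents to be convex functions of few parameters.

\begin{lemma}\label{convex}
Let $C$ be a nonempty rational polyhedron and let $\varphi:C\to\bR^n_{\geq0}\setminus\{0\}$ be a map each of whose coordinates is a maximum of finitely many rational affine functions. Let $X\subseteq C$ be a finite union of polyhedra of dimension at most $d$. Assume that for each $y\in C$ there is $y'\in X$ with $\varphi(y')\leq\varphi(y)$, and set
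$$I=\langle\, m(\varphi(y))\mid y\in C\,\rangle .$$
Then $R/I$ has a Newton resolution of length at most $d+1$.
\end{lemma}

\begin{proof}
The set $\{(y,z)\in C\times\bR^n\mid z\geq\varphi(y)\}$ is a rational polyhedron. So is its projection $P=\varphi(C)+\bR^n_{\geq0}$, whose recession cone is $\bR^n_{\geq0}$. Choose an integer $N>0$ such that the vertices of $NP$ are integral, and let $J$ be generated by the corresponding monomials. Then $P_J=NP$. Both $\sqrt J$ and $I$ are generated by the monomials $m(z)$ with $z\in P$, so $\sqrt J=I$.

By (\ref{pareto}), the bounded faces of $P$ consist of minimal points, and by hypothesis these lie in $\varphi(X)$. As $\varphi$ is piecewise affine, $\varphi(X)$ is a finite union of polyhedra of dimension at most $d$. Hence $\dim X_J\leq d$.
\end{proof}

Given convex sets $C_1,\dots,C_n\subseteq\bR^d$ with no common point, define
$$I(C_1,\dots,C_n)=\Big\langle\prod_{i\,:\,y\notin C_i}x_i\ \Big|\ y\in\bR^d\Big\rangle .$$
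The minimal primes of this ideal correspond to the minimal subfamilies with empty intersection. Helly's theorem says that they have height at most $d+1$. By Krull's height theorem, the next result is a strengthening of that statement.

\begin{theorem}\label{helly}
Let $I=I(C_1,\dots,C_n)$ for convex sets $C_i\subseteq\bR^d$ with no common point. Then $R/I$ has a Newton resolution of length at most $d+1$, and $\ara I\leq d+1$.
\end{theorem}

\begin{proof}
Let $K$ be the nerve of the family, that is, the set of all $\sigma\subseteq\{1,\dots,n\}$ with $\bigcap_{i\in\sigma}C_i\neq\emptyset$, including $\sigma=\emptyset$. The ideal $I$ is generated by the monomials $\prod_{i\notin\sigma}x_i$ with $\sigma\in K$, so it depends only on $K$.

We first reduce to rational polytopes. Pick a point $y_\sigma\in\bigcap_{i\in\sigma}C_i$ for each $\sigma\in K$. Replacing $C_i$ by $\conv(y_\sigma\mid i\in\sigma)$ preserves the nerve. These new sets are compact, so their sufficiently small neighborhoods also have nerve $K$. For each nonempty $C_i$, there is a rational polytope between $C_i$ and its neighborhood.

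We may thus assume that each $C_i$ is defined by finitely many rational affine inequalities $\lambda_{i1}\leq0,\ \lambda_{i2}\leq0,\dots$. The function $\varphi_i=\max(0,\lambda_{i1},\lambda_{i2},\dots)$ vanishes exactly on $C_i$. Now apply Lemma \ref{convex} with $C=X=\bR^d$, and then Theorem \ref{main}.
\end{proof}

\subsection{The hull, Scarf and Lyubeznik resolutions revisited}

The polarization of a monomial ideal in $n$ variables may involve arbitrarily many variables and generators. Its projective dimension is at most $n$ by Hilbert's syzygy theorem. The same bound holds for its arithmetical rank.

\begin{theorem}\label{hull}
For every monomial ideal $I\subseteq\kk[x_1,\dots,x_n]$,
$$\pd R/I\ \leq\ \ara I^\pol\ \leq\ 1+\dim\hull(I)\ \leq\ n .$$
In particular, $\ara I^\pol=\pd R/I$ if $I$ is generic or if $R/I$ has depth zero.
\end{theorem}

\begin{proof}
The first inequality is (\ref{lower}) for $I^\pol$, and only the second needs a proof. Let $e_i$ be the largest exponent of $x_i$ in the minimal generators. On $C=P_t$ consider the functions
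$$\varphi_{i,k}(y)=\max(0,\ y_i-t^{k-1}),\qquad 1\leq i\leq n,\quad 1\leq k\leq e_i,$$
one for each variable $x_{i,k}$. They are nondecreasing, and every point of $P_t$ lies above a minimal point. By (\ref{pareto}), we may take $X=\hull(I)$ in Lemma \ref{convex}. By Theorem \ref{main}, it remains to show that the monomials $m(\varphi(y))$ generate $I^\pol$. This also shows that $\varphi$ is nowhere zero.

The monomial $m(\varphi(t^{a_j}))$ is the polarization of $\bx^{a_j}$, which gives one inclusion. For the other, take $y\in P_t$. Then $m(\varphi(y))$ is the polarization of $\bx^b$, where $b_i$ is the number of $k\leq e_i$ with $\varphi_{i,k}(y)>0$. Let $S=\{i\mid b_i<e_i\}$ and $\lambda(z)=\sum_{i\in S}z_i\,t^{-b_i}$. For $i\in S$ we have $y_i\leq t^{b_i}$, so $\lambda(y)\leq n<t$.

Suppose that no generator divides $\bx^b$. Then each $a_j$ exceeds $b$ in some coordinate, which must belong to $S$. So $\lambda(t^{a_j})\geq t$ for all $j$, and $\lambda\geq t$ on $P_t$. This is a contradiction, and therefore $m(\varphi(y))\in I^\pol$.

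For the last assertion, the hull resolution of a generic ideal is minimal, and depth zero means that $\pd R/I=n$.
\end{proof}

\begin{corollary}
For every monomial ideal $I$, both $\ara I$ and $\ara I^\pol$ are at most the length of the Scarf resolution given by any generic deformation $I_\epsilon$.
\end{corollary}

\begin{proof}
Send $x_{i,Mk}$ to $x_{i,k}$, and send $x_{i,k}$ to $1$ when $M\nmid k$. This maps the generators of $I_\epsilon^\pol$ to those of $I^\pol$. The substitution $x_{i,k}\mapsto x_i$ maps these in turn to the generators of $I$. Hence $\ara I\leq\ara I^\pol\leq\ara I_\epsilon^\pol=\pd R/I_\epsilon$.
\end{proof}

\begin{remark}
Kimura's theorem \cite{Kim09} follows by taking $M=r+1$ and $\epsilon_j=(j,\dots,j)$. Indeed, if $m_j$ divides $m_\tau$ and $j<\min\tau$, then the same divisibility holds after this deformation, so $\tau$ is not a Scarf face of $I_\epsilon$. The Scarf complex of $I_\epsilon$ is therefore a subcomplex of the Lyubeznik complex of $I$.
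\end{remark}

\section{Examples}\label{examples}

We write $I_\Delta$ for the Stanley--Reisner ideal of a simplicial complex $\Delta$ on $\{1,\dots,n\}$, and $\kk[\Delta]=R/I_\Delta$.

\subsection{Simplicial polytopes and regular triangulations}

Let $v_1,\dots,v_n$ span $\bR^e$, and let $\omega\in\bR^n$ be such that the polyhedron $Q=\{c\in\bR^e\mid v_i\cdot c\leq\omega_i\text{ for all }i\}$ is nonempty. Define
$$\Delta_\omega=\{F\mid\text{some $c\in Q$ satisfies $v_i\cdot c=\omega_i$ for all $i\in F$}\}.$$
When the vectors in each face are linearly independent, $\Delta_\omega$ is a {\it regular triangulation} of the configuration; see \cite[Chapter 8]{Stu}. For example, let the $v_i$ be the vertices of a simplicial $e$-polytope with the origin in its interior, and let $\omega=(1,\dots,1)$. Then $Q$ is the polar polytope and $\Delta_\omega$ is the boundary complex.

\begin{theorem}\label{polytope}
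Over any field, the following ideals are set-theoretic complete intersections:
\begin{itemize}
\item[\rm(i)] the Stanley--Reisner ideal of a regular triangulation;
\item[\rm(ii)] the Stanley--Reisner ideal of the boundary of a simplicial polytope;
\item[\rm(iii)] the initial ideal of a toric ideal with respect to a term order.
\end{itemize}
\end{theorem}

\begin{proof}
We have seen that (ii) is a case of (i). The radical of an ideal as in (iii) is the Stanley--Reisner ideal of a regular triangulation \cite[Theorem 8.3]{Stu}. So it is enough to prove (i), which we do by Gale duality.

The faces of $\Delta_\omega$ have at most $e$ elements, so $\hgt I_{\Delta_\omega}\geq n-e$. We may assume that $I_{\Delta_\omega}\neq0$. Then no $c$ satisfies $v_i\cdot c=\omega_i$ for all $i$, and hence
$$A=\Big\{u\in\bR^n\ \Big|\ \sum_iu_iv_i=0,\quad \sum_iu_i\omega_i=1\Big\}$$
is an affine space of dimension $n-e-1$. By the Farkas lemma, the system
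$$v_i\cdot c=\omega_i\quad(i\in F),\qquad v_i\cdot c\leq\omega_i\quad(i\notin F)$$
has no solution if and only if some $u\in A$ has $u_i\leq0$ for all $i\notin F$.

Put $C_i=\{u\in A\mid u_i\leq0\}$. We have shown that $F$ is a nonface exactly when it contains $\{i\mid u\notin C_i\}$ for some $u\in A$. Since the empty set is a face, the $C_i$ have no common point, and $I_{\Delta_\omega}=I(C_1,\dots,C_n)$. Theorem \ref{helly} gives $\ara I_{\Delta_\omega}\leq n-e$.
\end{proof}

\begin{example}
The ideal of the $n$-gon is generated up to radical by $n-2$ polynomials, for every $n$ and in every characteristic. For $n=5$ it is the edge ideal of the $5$-cycle. The Lyubeznik resolution computed for this ideal in \cite[Section 4]{AFG} has length $4$, whereas the pruned resolution and the Newton resolution above have length $3$.
\end{example}

\begin{corollary}\label{gorenstein}
If $\kk[\Delta]$ is Gorenstein of Krull dimension at most three, then $I_\Delta$ is a set-theoretic complete intersection.
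\end{corollary}

\begin{proof}
The complex $\Delta$ is the join of a simplex and a $\kk$-homology sphere of dimension at most two \cite[Section 5.6]{BH}. The simplex only contributes variables that do not occur in the generators of $I_\Delta$. The homology sphere is $\{\emptyset\}$, a pair of points, a polygon, or a connected closed surface with Euler characteristic $2$. The first case is trivial. In the others it is the boundary of a simplicial polytope, by Steinitz's theorem in the last case.
\end{proof}

\subsection{Two limitations}

Theorem \ref{main} does not extend to all cellular resolutions, and Corollary \ref{gorenstein} does not extend to dimension four.

\begin{example}
Let $I$ be the ideal of the six-vertex triangulation of the real projective plane, and assume that ${\rm char}\,\kk\neq2$. The minimal resolution has length $3$ and is supported on a complex made of six pentagons \cite[Section 4.3]{MS}. However, Yan \cite{Yan} proved that $\ara I=4$. So every Newton resolution of $R/I$ has length at least $4$.

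The pruned resolution of this ideal computed in \cite{AFG} has length exactly $4$. We do not know whether the length of the pruned resolution always bounds the arithmetical rank.
\end{example}

\begin{example}
Let $\Delta$ triangulate the Poincar\'e homology sphere, so that $\kk[\Delta]$ is Gorenstein of dimension four over every field. The standard fundamental group obstruction shows that $I_\Delta$ is not a set-theoretic complete intersection. We recall the argument, for which we may take $\kk$ algebraically closed.

Let $\widetilde\Delta\to\Delta$ be the universal cover, which has $120$ sheets. Sending each variable to the sum of its lifts defines a finite map $\kk[\Delta]\to\kk[\widetilde\Delta]$. After inverting any one variable, the target is a product of $120$ copies of the source. As $\widetilde\Delta$ is connected, completion gives a connected \'etale cover of degree $120$ of the punctured spectrum of $\kk[[\Delta]]$. If $\kk[[\Delta]]$ were the reduced ring of a complete intersection, every such cover would be trivial, by Grothendieck's purity theorem for complete intersections of dimension at least three \cite[Expos\'e X, Th\'eor\`eme 3.4]{SGA2}.
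\end{example}

\section{Splitting an arbitrary monomial ideal}\label{split}

We now drop all convexity assumptions. Let $I$ be a squarefree monomial ideal with $r$ minimal generators, and let $b\geq1$ be an upper bound for the heights of its minimal primes. We may always take $b=\pd R/I$.

The arguments below adapt two ideas from the complexity of Boolean functions: the greedy use of small hitting sets, as in Lov\'asz and Saks \cite{LS}, and binary search by products of variables; see \cite{KLMY}.

\subsection{Pruning in a central direction}

Call a minimal generator {\it central} if each of its variables divides at least $r/b$ minimal generators.

\begin{lemma}\label{central}
The ideal $I$ has a central generator. If $I'$ is obtained from $I$ by setting some variables equal to zero, then the minimal primes of $I'$ also have height at most $b$.
\end{lemma}

\begin{proof}
Suppose that no generator is central. Then the variables that divide fewer than $r/b$ generators generate a prime containing $I$. It contains a minimal prime of $I$, generated by at most $b$ of these variables. Together they divide fewer than $r$ generators, which is absurd.

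Let $W$ be the set of variables sent to zero, and let $\fp$ be a minimal prime of $I'$. Then $\fp+\langle W\rangle$ contains a minimal prime of $I$. The variables of that prime outside $W$ generate a prime between $I'$ and $\fp$, so they generate $\fp$.
\end{proof}

The algorithms of \cite{AFG} prune the Taylor complex in a fixed order of directions. We let the direction depend on the multidegree, as in the generalized Lyubeznik resolutions of \cite{BW}. For $u$ in the lcm-lattice, let $G_u$ be the set of generators dividing $u$, and let $T_u$ be the family of subsets of $G_u$ whose least common multiple is $u$. In particular, $T_1=\{\emptyset\}$.

\begin{algorithm}\label{alg2} (Central pruning)

\vskip 2mm
{\rm \noindent {\sc Input:} The Taylor complex of $I$. Set $\cA_1=\emptyset$.

\vskip 2mm
For each $u\neq1$ in the lcm-lattice, in order of increasing degree:
\begin{itemize}
\item[\textbf{(1)}] Choose a central generator $g$ of $\langle G_u\rangle$.
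\item[\textbf{(2)}] Put in $\cA_u$ the edges $\sigma\cup\{g\}\to\sigma$ with $\sigma\in T_u$ and $g\notin\sigma$.
\item[\textbf{(3)}] For each $v\neq u$ in the lattice with ${\rm lcm}(v,g)=u$, and each edge $\sigma\to\tau$ of $\cA_v$, put in $\cA_u$ the edge $\sigma\cup\{g\}\to\tau\cup\{g\}$.
\end{itemize}
\noindent {\sc Return:} The set of edges $\cA=\bigcup_u\cA_u$.}
\end{algorithm}

\begin{theorem}
The set $\cA$ is a homogeneous acyclic matching, and its critical cells have at most $1+b\ln r$ vertices. Consequently, the Taylor resolution of any monomial ideal $I$ with $r$ minimal generators can be pruned to a cellular resolution of length at most $1+(\pd R/I)\ln r$.
\end{theorem}

\begin{proof}
A union of acyclic matchings on the fibers of an order preserving map is acyclic \cite[Theorem 11.10]{Koz}. Apply this to the map $\sigma\mapsto m_{\sigma\setminus\{g\}}$ on $T_u$. Step (2) matches the whole fiber over $u$ in a single direction, which is acyclic. If the fiber over $v\neq u$ is nonempty, then ${\rm lcm}(v,g)=u$ and $g\nmid v$, and adding $g$ is an isomorphism from $T_v$ onto this fiber. So $\cA_u$ is an acyclic matching, by induction. Applying the same result to $\sigma\mapsto m_\sigma$ shows that $\cA$ is acyclic. It is homogeneous by construction.

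A critical set in $T_u$ has the form $\tau\cup\{g\}$, where $\tau$ is critical in some $T_v$ with $g\nmid v$. Some variable of $g$ is missing from $v$, so $|G_v|\leq(1-1/b)|G_u|$. For a critical set with $s\geq1$ elements, repeating this $s-1$ times gives $1\leq r(1-1/b)^{s-1}$. Hence $s\leq1+b\ln r$.

The critical cells of a homogeneous acyclic matching support a cellular resolution \cite[Theorem 1.3]{BW}. If $I$ is not squarefree, use the matching of $I^\pol$.
\end{proof}

\subsection{A general bound for the arithmetical rank}

The following lemma glues equations on a hypersurface to equations on its complement. Its proof extends a determinantal argument that Barile and Terai used for cones over a face \cite[Theorem 1]{BT10}.

\begin{lemma}\label{glue}
Let $S$ be a Noetherian ring, $\fa$ any ideal of $S$, and $x\in S$. If the extensions of $\fa$ to $S/xS$ and to $S_x$ have arithmetical rank at most $q$, then $\ara\fa\leq q+1$.
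\end{lemma}

\begin{proof}
If $q=0$, then $\fa$ is nilpotent. Otherwise, choose column vectors $f$ and $g$, each with $q$ entries in $\fa$, that generate $\fa$ up to radical in $S/xS$ and in $S_x$ respectively. After replacing the entries of $f$ by powers, we may assume that they lie in $\langle g\rangle^2S_x$. Then $f=Ag$ for a $q\times q$ matrix $A$ with entries in $\fa S_x$. Hence $\det(A+x\,{\rm Id})-x^q\in\fa S_x$, and there are $N\geq 0$ and $h_0\in\fa$ with
$$h_0=x^N\big(\det(A+x\,{\rm Id})-x^q\big)\quad\text{in }S_x .$$

Let $\fp$ be a prime containing $h_0$ and the entries of $f+xg$. If $x\in\fp$, then $\fp$ contains the entries of $f$, so $\fp\supseteq\fa$. If $x\notin\fp$, then over the residue field of $\fp$ the matrix $A+x\,{\rm Id}$ has determinant $x^q\neq0$ and annihilates $g$. So $\fp$ contains the entries of $g$, and again $\fp\supseteq\fa$.
\end{proof}

\begin{theorem}
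Let $I$ be a squarefree monomial ideal with $r$ minimal generators, all of degree at most $D$, whose minimal primes have height at most $b$. Then $\ara I\leq(1+\lceil\log_2D\rceil)(1+b\ln r)$. In particular,
$$\pd R/I\ \leq\ \ara I\ \leq\ (1+\lceil\log_2D\rceil)\big(1+(\pd R/I)\ln r\big).$$
\end{theorem}

\begin{proof}
Fix $b$ and $D$, and set $L=\lceil\log_2D\rceil$. Allowing $I=0$, we prove by induction on $k\geq0$ that
$$r(1-1/b)^k<1\quad\Longrightarrow\quad\ara I\leq k(1+L).$$
The theorem is the case $k=1+\lfloor b\ln r\rfloor$. If $k=0$, then $I=0$ and there is nothing to prove.

Let $k\geq1$ and $I\neq0$. Choose a central generator $m$, and put $q=(k-1)(1+L)$. We claim that $\ara\big(I\cdot R/\langle u\rangle\big)\leq q+j$ for every monomial $u\neq1$ that divides $m$ and has degree at most $2^j$.

If $u$ is a variable, then the image of $I$ has at most $r(1-1/b)$ generators. The claim then follows from Lemma \ref{central} and the induction on $k$. Otherwise, write $u=u'u''$ with both factors nonconstant and of degree at most $2^{j-1}$. For $S=R/\langle u\rangle$ we have
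$$S/u'S=R/\langle u'\rangle\qquad\text{and}\qquad S_{u'}=(R/\langle u''\rangle)_{u'} .$$
The claim follows from Lemma \ref{glue} and induction on $j$.

Taking $u=m$, we get $q+L$ polynomials that generate $I$ up to radical modulo $m$. Together with $m$, they generate $I$ up to radical. Hence $\ara I\leq q+L+1=k(1+L)$.
\end{proof}

\end{document}
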